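\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\It}{\mathrm{I}_t}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Hdiv}{H(\mathrm{div})}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}:\ }
\renewcommand{\abstractname}{Summary}

\title{A short existence proof for k-Wave models\\ of nonlinear ultrasound propagation}
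\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cox, Kaltenbacher, Nikoli\'c, and Lucka used a Galerkin method to construct small solutions of the acoustic system behind k-Wave, with fractional absorption, variable coefficients, and viscosity $\mu>0$. We replace their construction by one contraction argument, whose linear part is an estimate for the scalar equation $z'+\beta z=\varphi$. The argument is uniform in $\mu\geq0$, so it also yields their inviscid result, with convergence at the rate $O(\mu)$. The original statement needs a correction concerning the solenoidal part of the data: we give an example in which it fails for a nonconstant background density. The hypothesis that we add follows from the original conclusion, so our theorem covers all data for which that conclusion is true.

\medskip\noindent\textbf{Keywords:} nonlinear acoustics, k-Wave, fractional Laplacian, maximal regularity, time weights
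\end{abstract}

\section{Introduction}

In soft tissue, ultrasound is distorted by nonlinear effects and absorbed according to a power of the frequency. The k-Wave software describes both phenomena by a first-order system in which fractional Laplacians model the absorption~\cite{TJRC}. Cox, Kaltenbacher, Nikoli\'c, and Lucka~\cite{CKNL} analysed the following version of it, for the particle velocity $\bu$, relative density $\sigma$, and pressure $p$:
\begin{equation}\label{system}
\left\{\begin{aligned}
&\text{(mo)}\quad &&\rho_0\bu_t+\nabla p-\mu\nabla(\nabla\cdot\bu)=\bff,\\
&\text{(ma)}\quad &&\sigma_t+a(\sigma)\nabla\cdot\bu=g(\bu),\\
&\text{(pd)}\quad &&p=c_0^2\rho_0\,b(\sigma)\sigma+h(\bu)
+2\alpha_0\,\cA^{-1}\bigl[\tau\Lambda^y\sigma_t+\eta\Lambda^{y+1}\sigma\bigr].
\end{aligned}\right.
\end{equation}
Here $\Lambda=(-\Delta_N)^{1/2}$ and $\cA=-\nabla\cdot(\rho_0^{-1}\nabla)$ carry Neumann conditions, (pd) is understood up to a function of time, $\It=\int_0^t$, and
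\[
a(\sigma)=1+2\sigma,\quad b(\sigma)=1+\tfrac{B}{2A}\sigma,\quad
g(\bu)=-\bu\cdot\nabla\ln\rho_0,\quad h(\bu)=c_0^2(\It\bu+\bd_0)\cdot\nabla\rho_0 .
\]
The background density $\rho_0>0$, sound speed $c_0$, and nonlinearity parameter $B/A$ depend on $x$. The constants $\alpha_0,\tau,\eta$ are positive, and by renaming $\tau$ and $\eta$ we take $2\alpha_0=1$. The boundary and initial conditions are
\begin{equation}\label{ibc}
\bu\cdot\nu=0,\quad \nabla\sigma\cdot\nu=0\ \text{ on }\partial\Omega,\qquad
\bu(0)=\bu_0,\quad \sigma(0)=\sigma_0 .
\end{equation}

\subsection{Main contributions}

The main theorem of~\cite[Section 2]{CKNL} asserts existence on a given interval $(0,T)$, with an energy bound, when $\mu>0$, $2\leq y\leq3$, $y>d-1$, and the data and the variation of $\rho_0$ are small. (We refer throughout to the arXiv version.) Its proof uses a Galerkin scheme solved by a fixed-point argument, fractional stability bounds for a Ritz projection, a Kato--Ponce inequality, nonlinear energy estimates, a bootstrap, and compactness.

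Our proof needs none of the approximation, projection, or compactness arguments, and no fractional product estimate. It has three steps. First, $\bu$ and $p$ are expressed through the data and $\theta=\nabla\cdot\bu$. Second, up to small terms, $\sigma$ solves an equation whose operator is a product of two first-order factors, both diagonal in the Neumann eigenbasis. Third, we estimate these factors with the time weight $t^{1-2/y}$. With this weight, time derivatives can be measured in $H^1(\Omega)^*$ for every $y$, and all products are handled by H\"older's inequality. The result is Theorem~\ref{thm:main}. It does not require $y\leq 3$ or $\mu>0$. Theorem~\ref{thm:limit} then gives the vanishing viscosity result of~\cite[Section 3]{CKNL}, with a rate.

One correction is unavoidable. The solenoidal part $\bw$ of the velocity, defined in~\eqref{data-derived} below, is determined by $\bu_0$ and $\bff$, and the viscosity does not smooth it. If $\rho_0$ is not constant, it enters (ma) through $g(\bw)$, and \emph{the theorem as printed in~\cite{CKNL} is false} for general $\bu_0\in\Hdiv$. We therefore assume that $g(\bw)$ is small in $L^2(0,T;H^1(\Omega))$, and we include two norms of $\bw$ in the energy bound. The appendix gives counterexamples and proves that the printed conclusion itself implies these requirements. No valid case of the theorem is lost.

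To our knowledge, \cite{CKNL} contains the only earlier existence analysis of~\eqref{system}; see also the discussion in~\cite{LM}, which treats time-fractional damping. Our tools have well-known antecedents. Meyer and Wilke~\cite{MW1,MW2} simplified the theory of the Westervelt and Kuznetsov equations by replacing nonlinear energy estimates with linear maximal regularity. Kaltenbacher and Lehner~\cite{KL} and Lehner~\cite{L} combined linear estimates with a Newton--Kantorovich argument for a different first-order acoustic system. The parabolic nature of strongly damped wave equations is classical~\cite{CT}. Maximal regularity with power weights in time is due to Pr\"uss and Simonett~\cite{PS}, and Lemma~\ref{lem:ode} is an elementary scalar instance of it, which we prove directly.

\subsection*{Notation}

The domain $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, is bounded, connected, and smooth. We omit $\Omega$ and $(0,T)$ from function spaces, and a bar denotes the mean over $\Omega$. Let $\lambda_k\geq0$ be the eigenvalues of $\Lambda$, let $v_k$ be the coefficients of $v$ in an orthonormal eigenbasis, and put $\kappa_k=(1+\lambda_k^2)^{1/2}$. For $s\in\mathbb{R}$, the space $V^s$ has the norm $\|v\|_s^2=\sum_k\kappa_k^{2s}v_k^2$. Thus $V^0=L^2$, $V^1=H^1$, and $V^{-1}=(H^1)^*$. By elliptic regularity and interpolation, $V^s\hookrightarrow H^s$ for $s\geq0$. For $\frac32\leq s\leq2$, $V^s$ consists of the $H^s$ functions with $\nabla v\cdot\nu=0$, in an integral sense if $s=\frac32$; see~\cite{G}.

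For any $L^2$ field $\bv$ we define $\nabla\cdot\bv\in V^{-1}$ by $\langle\nabla\cdot\bv,\phi\rangle=-\int_\Omega\bv\cdot\nabla\phi$. Hence $\nabla\cdot\bv\in L^2$ means that $\bv\in\Hdiv$ \emph{and} $\bv\cdot\nu=0$. Constants hidden in $\lesssim$ and $\simeq$ depend only on $\Omega,y,\tau,\eta$ and the number $M$ in~\eqref{coef}.

\section{Existence of solutions}\label{sec:existence}

Throughout, $y\geq2$ and $y>d-1$. Then $H^{\frac{y+1}2}$ embeds in the algebra $\cM=L^\infty\cap W^{1,3}$. H\"older's inequality, the embedding $H^1\hookrightarrow L^6$, and duality give
\begin{equation}\label{mult}
\|\phi v\|_s\lesssim\|\phi\|_{\cM}\|v\|_s\quad(s=-1,0,1),\qquad
\|\phi v\|_{-1}\lesssim\|\phi\|_1\|v\|_0 .
\end{equation}
We measure solutions by
\[
\cE(\bu,\sigma,p)=\|\bu\|^2_{L^\infty(\Hdiv)}+\|\nabla(\nabla\cdot\bu)\|^2_{L^2(L^2)}
+\|\sigma\|^2_{L^\infty(V^{\frac{y+1}2})}+\|\sigma_t\|^2_{L^2(V^{\frac y2})}+\|\nabla\It p\|^2_{L^2(L^2)} .
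\]
This controls the energy of~\cite{CKNL}, in which the second term carries a factor $\mu$.

\medskip\noindent\textbf{Assumptions on data.} For some $M>0$, and some $\delta_0\in(0,1]$ to be chosen, let
\begin{gather}
0\leq\mu\leq M,\qquad \|\rho_0\|_{\cM}+\|1/\rho_0\|_{L^\infty}+\|c_0^2\|_{\cM}+\|B/A\|_{\cM}\leq M,\label{coef}\\
\|\nabla\ln\rho_0\|_{\cM}\leq\delta_0,\label{smallrho}\\
\bu_0\in L^2,\quad \nabla\cdot\bu_0\in L^2,\quad \bd_0\in H^1,\quad \sigma_0\in V^{\frac{y+1}2},\quad
\bff\in L^2(L^2),\quad\nabla\cdot\bff=0.\label{data}
\end{gather}
These conditions follow from those of~\cite{CKNL}, where $\nabla\ln\rho_0$ is small in $H^{\frac{y+1}2}$, provided the initial data satisfy the boundary conditions in~\eqref{ibc}. That proviso is implicit in~\cite{CKNL} and is necessary; see the appendix.

\begin{definition}\label{def}
A triple $(\bu,\sigma,p)$ with $\cE(\bu,\sigma,p)<\infty$, $\bu\cdot\nu=0$, $\overline{\It p}=0$, and $\sigma(0)=\sigma_0$ solves~\eqref{system}, \eqref{ibc} if, for almost every $t$, equation (ma) holds in $L^2$ and
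\begin{align}
\rho_0(\bu-\bu_0)+\nabla\It p-\mu\nabla(\nabla\cdot\It\bu)&=\It\bff&&\text{in }L^2,\label{weak-mo}\\
\cA\,\It\bigl(p-c_0^2\rho_0b(\sigma)\sigma-h(\bu)\bigr)&=\tau\Lambda^y(\sigma-\sigma_0)+\eta\Lambda^{y+1}\It\sigma&&\text{in }V^{-\frac{y+1}2}.\label{weak-pd}
\end{align}
\end{definition}

This is the weak formulation of~\cite{CKNL}, written one equation at a time. The $\It$ in the viscous term is missing from the definition there, but present in the proof. That paper also lists a Neumann condition for the pressure. As $\It p$ lies only in $H^1$, we take it in the natural sense $\nabla\It(p-\mu\nabla\cdot\bu)\cdot\nu=0$, which is the normal component of~\eqref{weak-mo}.

\subsection{Reduction to two scalar unknowns}

For $\theta\in V^{-1}$, let $\cA^{-1}\theta\in H^1$ be the zero-mean solution of $\cA\phi=\theta-\bar\theta$, and set
\[
R\theta=-\rho_0^{-1}\nabla\cA^{-1}\theta,\qquad K\theta=g(R\theta),\qquad \Pi\bv=\bv-R(\nabla\cdot\bv).
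\]
Then $\nabla\cdot R\theta=\theta-\bar\theta$, and $\Pi$ is a weighted Helmholtz projection: $\nabla\cdot\Pi\bv=0$, and $\Pi(\rho_0^{-1}\nabla q)=0$ for $q\in H^1$. We have
\begin{equation}\label{RK}
\|R\theta\|_{H^s}\lesssim\|\theta\|_{s-1},\qquad \|K\theta\|_s\lesssim\delta_0\|\theta\|_{s-1}\qquad(s=0,1).
\end{equation}
For $s=0$, the bound on $R$ is the Lax--Milgram lemma. For $s=1$, note that $\phi=\cA^{-1}\theta$ solves $\Lambda^2\phi=\rho_0(\theta-\bar\theta)-\nabla\ln\rho_0\cdot\nabla\phi\in L^2$, so that $\|\phi\|_{H^2}\lesssim\|\theta\|_0$. The bounds on $K$ follow from~\eqref{mult} and~\eqref{smallrho}.

From the data we form
\begin{equation}\label{data-derived}
\bw=\Pi(\bu_0+\rho_0^{-1}\It\bff),\quad \gamma=g(\bw),\quad F=\nabla\cdot(\rho_0^{-1}\bff),\quad
\theta_0=\nabla\cdot\bu_0,\quad h_0=c_0^2\bd_0\cdot\nabla\rho_0 .
\end{equation}
Since $\nabla\cdot\bff=0$, we have $g(\rho_0^{-1}\bff)=F$, and therefore
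\begin{equation}\label{gammat}
\gamma_t=F-KF .
\end{equation}
The reduced problem is to find $(\sigma,\theta)$ with $\sigma(0)=\sigma_0$, $\theta(0)=\theta_0$, and
\begin{equation}\label{reduced}
\left\{\begin{aligned}
&\sigma_t+\theta=G,\\
&\theta_t+\mu\cA\theta-\tau\Lambda^y\sigma_t-\eta\Lambda^{y+1}\sigma=F+\cA\pi,
\end{aligned}\right.
\end{equation}
where
\[
G=\gamma+K\theta-2\sigma\theta,\qquad \pi=c_0^2\rho_0b(\sigma)\sigma+h,\qquad h=h_0-c_0^2\rho_0\It(\gamma+K\theta).
\]

\begin{lemma}\label{lem:recover}
Let $\sigma\in C(V^{\frac{y+1}2})\cap H^1(V^{\frac y2})$ and $\theta\in C(V^0)\cap L^2(V^1)\cap W^{1,1}(V^{-1})$ solve the reduced problem. Then
\[
\bu=\bw+R\theta,\qquad p=\mu\theta+\cA^{-1}(\theta_t-F)
\]
and $\sigma$ form a solution in the sense of Definition~\ref{def}. Moreover,
\begin{equation}\label{recover}
\nabla\cdot\bu=\theta,\qquad \It p=\mu\It\theta+\cA^{-1}(\theta-\theta_0-\It F).
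\end{equation}
\end{lemma}

\begin{proof}
Testing the second equation of~\eqref{reduced} with $1$ gives $\bar\theta=\bar\theta_0=0$. Hence $\nabla\cdot\bu=\theta$, which includes $\bu\cdot\nu=0$, and $\bar p=0$. Also $\bu(0)=\Pi\bu_0+R\theta_0=\bu_0$, $g(\bu)=\gamma+K\theta$, and $h(\bu)=h$. So the first equation of~\eqref{reduced} is (ma). Next,
\[
\rho_0\bu_t=\bff+\rho_0R(\theta_t-F)=\bff-\nabla(p-\mu\theta).
\]
Since $\cA p=\mu\cA\theta+\theta_t-F$, the second equation of~\eqref{reduced} reads $\cA(p-\pi)=\tau\Lambda^y\sigma_t+\eta\Lambda^{y+1}\sigma$. Integration in time gives~\eqref{weak-mo}, \eqref{weak-pd}, and~\eqref{recover}. By~\eqref{RK} and~\eqref{recover}, $\cE$ is finite.
\end{proof}

\subsection{A weighted estimate for the linear problem}

\begin{lemma}\label{lem:ode}
Let $0\leq m<1$, $\beta>0$, $T>0$, and $t^{m/2}\varphi\in L^2(0,T)$. Every solution of $z'+\beta z=\varphi$ satisfies
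\[
\sup_{[0,T]}z^2+\beta\int_0^Tz^2\dt+\beta^{m-1}\int_0^Tt^m(z')^2\dt
\leq C_m\Bigl(z(0)^2+\beta^{m-1}\int_0^Tt^m\varphi^2\dt\Bigr),
\]
with $C_m$ depending only on $m$.
\end{lemma}

\begin{proof}
By rescaling time, assume $\beta=1$. Put $J=\int_0^Tt^m\varphi^2\dt$. We have $\int_0^te^{-2(t-s)}s^{-m}\,\mathrm{d}s\leq\frac1{1-m}+\frac12$, so Duhamel's formula and the Cauchy--Schwarz inequality give $\sup z^2\leq C_m(z(0)^2+J)$. Now multiply $(z')^2+z^2=\varphi^2-(z^2)'$ by $t^m$ and integrate:
\[
\int_0^Tt^m\bigl((z')^2+z^2\bigr)\dt=J-\int_0^Tt^m(z^2)'\dt\leq J+\sup z^2+m\int_0^Tt^mz^2\dt .
\]
The inequality is immediate for $m=0$. For $m>0$, integrate by parts and use $\int_0^1mt^{m-1}\dt=1$ and $t^{m-1}\leq t^m$ for $t\geq1$. The last term is absorbed because $m<1$. Finally, $\int_0^Tz^2\dt\leq\sup z^2+\int_0^Tt^mz^2\dt$.
\end{proof}

Until Section~\ref{sec:extend}, let $T\leq1$. Fix $m=1-2/y\in[0,1)$ and define Banach spaces $Y$, $Z$, $S$ by the norms
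\begin{gather*}
\|v\|_Y=\|t^{m/2}v\|_{L^2(V^{-1})},\qquad
\|\theta\|_Z=\|\theta\|_{C(V^0)}+\|\theta\|_{L^2(V^1)}+\|\theta_t\|_Y,\\
\|\sigma\|_S=\|\sigma\|_{C(V^{\frac{y+1}2})}+\|\sigma_t\|_{L^2(V^{\frac y2})}+\|\sigma_t\|_Z .
\end{gather*}
Since $m<1$, we have $Y\subset L^1(V^{-1})$. Moreover,
\begin{equation}\label{Ysmall}
\|v\|_Y\leq T^{m/2}\|v\|_{L^2(V^{-1})}\leq\sqrt T\,\|v\|_{L^\infty(V^{-1})} .
\end{equation}
Let $\mu_0=\mu\,\overline{\rho_0^{-1}}$ and
\[
P=1+\mu_0\Lambda^2+\tau\Lambda^y,\qquad Q=P^{-1}(1+\eta\Lambda^{y+1}).
\]
As $y\geq2$, the eigenvalues of these operators satisfy $P_k\simeq\kappa_k^y$ and $Q_k\simeq\kappa_k$, uniformly in $\mu\in[0,M]$.

\begin{proposition}\label{prop:linear}
For $H\in Y$, $\sigma_0\in V^{\frac{y+1}2}$, and $\sigma_1\in V^0$, the problem
\[
(\partial_t+P)(\partial_t+Q)\sigma=H,\qquad\sigma(0)=\sigma_0,\quad\sigma_t(0)=\sigma_1
\]
has a unique solution $\sigma\in S$, and $\|\sigma\|_S\lesssim\|H\|_Y+\|\sigma_0\|_{\frac{y+1}2}+\|\sigma_1\|_0$.
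\end{proposition}

\begin{proof}
Coefficient by coefficient, the problem is equivalent to the uniquely solvable pair
\[
z_t+Pz=H,\quad z(0)=\sigma_1+Q\sigma_0,\qquad\qquad \sigma_t+Q\sigma=z,\quad\sigma(0)=\sigma_0 .
\]
Apply Lemma~\ref{lem:ode} to the first equation with $\beta=P_k$. Our choice of $m$ gives $P_k^{m-1}\simeq\kappa_k^{-2}$, so summing over $k$ yields
\[
\|z\|_{C(V^0)}+\|z\|_{L^2(V^{\frac y2})}+\|z_t\|_Y\lesssim\|\sigma_1\|_0+\|\sigma_0\|_1+\|H\|_Y .
\]
Apply the lemma to the second equation with $\beta=Q_k$ and exponent $0$, multiply by $\kappa_k^{y+1}$, and sum:
\[
\|\sigma\|_{C(V^{\frac{y+1}2})}+\|\sigma_t\|_{L^2(V^{\frac y2})}\lesssim\|\sigma_0\|_{\frac{y+1}2}+\|z\|_{L^2(V^{\frac y2})} .
\]
In both cases the supremum in time stands inside the sum, so the series converge uniformly and are continuous in time. The identities $\sigma_t=z-Q\sigma$ and $\sigma_{tt}=z_t-Q\sigma_t$ bound $\sigma_t$ in $C(V^0)$ and $\sigma_{tt}$ in $Y$.
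\end{proof}

\subsection{The fixed-point argument}

We now regard $\sD=(\sigma_0,\theta_0,h_0,\gamma,F)$ as independent data for the reduced problem, with $h_0\in H^1$ and size
\[
|\sD|=\|\sigma_0\|_{\frac{y+1}2}+\|\theta_0\|_0+\|\nabla h_0\|_{L^2}+\|\gamma\|_Z+\|F\|_Y .
\]
Let $X=S\times Z$, and let $\mathbb{B}_r$ be its closed ball of radius $r$ about $0$.

\begin{proposition}\label{prop:local}
There are $\delta_0,T_0,r\in(0,1]$ and $C_*>0$, depending only on $\Omega,y,\tau,\eta,M$, with the following properties for $T\leq T_0$. If $|\sD|\leq r/(2C_*)$, then the reduced problem has a solution $\xi=(\sigma,\theta)\in\mathbb{B}_r$, and $\|\xi\|_X\leq2C_*|\sD|$. Any two solutions $\xi,\xi'\in\mathbb{B}_r$, with arbitrary data $\sD,\sD'$, satisfy
\begin{equation}\label{stability}
\|\xi-\xi'\|_X\leq2C_*|\sD-\sD'| .
\end{equation}
\end{proposition}

\begin{proof}
\step{The mapping} Insert $\theta=G-\sigma_t$ into the second equation of~\eqref{reduced}. It becomes
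\[
\sigma_{tt}+(\mu\cA+\tau\Lambda^y)\sigma_t+\eta\Lambda^{y+1}\sigma=G_t+\mu\cA G-\cA\pi-F .
\]
Since $PQ=1+\eta\Lambda^{y+1}$, this is $(\partial_t+P)(\partial_t+Q)\sigma=H$ with
\[
H=G_t+\mu\cA G-\cA\pi-F+(\mu_0\Lambda^2-\mu\cA)\sigma_t+(1+Q)\sigma_t+\sigma .
\]
Given $\xi=(\sigma,\theta)\in X$, compute $G$, $\pi$, and $H$. The estimates below show that $G\in Z$ and $H\in Y$. Let $\hat\sigma$ be the solution from Proposition~\ref{prop:linear} with $\sigma_1=G(0)-\theta_0$, and set $\cT_\sD\,\xi=(\hat\sigma,G-\hat\sigma_t)$. The fixed points of $\cT_\sD$ are exactly the solutions of the reduced problem in $X$.

\step{Estimates} By~\eqref{RK} and~\eqref{mult},
\[
\|K\theta\|_Z\lesssim\delta_0\|\theta\|_Z,\qquad\|\sigma\theta\|_Z\lesssim\|\sigma\|_S\|\theta\|_Z .
\]
For the time derivative of the product we use $(\sigma\theta)_t=\sigma\theta_t+\sigma_t\theta$, justified by mollifying in time, together with
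\[
\|\sigma\theta_t\|_Y\lesssim\|\sigma\|_{C(\cM)}\|\theta_t\|_Y,\qquad
\|\sigma_t\theta\|_Y\lesssim\|\sigma_t\|_{L^2(V^1)}\|\theta\|_{C(V^0)} .
\]
Take $\xi,\xi'\in\mathbb{B}_r$ with $r\leq1$ and data $\sD,\sD'$, and write $e=\|\xi-\xi'\|_X$ and $\ell=|\sD-\sD'|$. Then
\[
\|G-G'\|_Z\lesssim\ell+(\delta_0+r)e,\qquad\|\nabla(\pi-\pi')\|_{L^\infty(L^2)}\lesssim\ell+e,
\]
where the second bound again follows from~\eqref{mult} and~\eqref{RK}. The terms of $H$ are linear in $G$, $\pi$, $F$, and $\sigma$. By~\eqref{Ysmall}, they satisfy
\begin{gather}
\|G_t+\mu\cA G\|_Y\lesssim\|G\|_Z,\qquad
\|\cA\pi\|_Y\lesssim\sqrt T\,\|\nabla\pi\|_{L^\infty(L^2)},\qquad
\|(1+Q)\sigma_t+\sigma\|_Y\lesssim\sqrt T\,\|\sigma\|_S,\notag\\
\|(\mu_0\Lambda^2-\mu\cA)\sigma_t\|_Y\lesssim T^{m/2}\bigl\|\rho_0^{-1}-\overline{\rho_0^{-1}}\bigr\|_{L^\infty}\|\sigma\|_S\lesssim\delta_0\|\sigma\|_S .\label{visc}
\end{gather}
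Proposition~\ref{prop:linear} now gives a constant $C_*$, independent of $\delta_0,T,r\leq1$, such that
\begin{equation}\label{contraction}
\|\cT_\sD\,\xi-\cT_{\sD'}\,\xi'\|_X\leq C_*\bigl(\ell+(\delta_0+\sqrt T+r)\,e\bigr).
\end{equation}

\step{Self-mapping and contractivity} Choose $\delta_0,T_0,r$ with $C_*(\delta_0+\sqrt{T_0}+r)\leq\frac12$. Since $\cT_0\,0=0$, estimate~\eqref{contraction} shows that $\cT_\sD$ maps $\mathbb{B}_r$ into itself when $|\sD|\leq r/(2C_*)$, and that it is a contraction there. Banach's theorem gives the solution. Applied to two fixed points, \eqref{contraction} gives~\eqref{stability}, and the choice $\xi'=0$, $\sD'=0$ gives the bound on $\xi$.
\end{proof}

\subsection{Extending the solution to $[0,T]$}\label{sec:extend}

The step length $T_0$ does not depend on the data, so finitely many steps reach any final time. With the notation~\eqref{data-derived}, put
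\[
\cN^2=\|\sigma_0\|^2_{\frac{y+1}2}+\|\bu_0\|^2_{\Hdiv}+\|\nabla h_0\|^2_{L^2}+\|F\|^2_{L^2(V^{-1})}
+\|\bw\|^2_{L^\infty(L^2)}+\|g(\bw)\|^2_{L^2(H^1)} .
\]

\begin{theorem}[Existence of solutions]\label{thm:main}
Let $y\geq2$, $y>d-1$, and $M>0$. There are $\delta_0,C_1,C_2>0$, depending only on $\Omega,y,\tau,\eta,M$, and for each $T>0$ there is $\delta>0$, depending in addition only on $T$, such that the following holds. If~\eqref{coef}--\eqref{data} are satisfied and
\begin{equation}\label{small}
\|\sigma_0\|^2_{\frac{y+1}2}+\|\bu_0\|^2_{\Hdiv}+\|\bd_0\|^2_{H^1}+\|\bff\|^2_{L^2(L^2)}+\|g(\bw)\|^2_{L^2(H^1)}\leq\delta,
\end{equation}
then~\eqref{system}, \eqref{ibc} has a solution on $(0,T)$ in the sense of Definition~\ref{def}, and
\begin{equation}\label{energy}
\cE(\bu,\sigma,p)\leq C_1e^{C_2T}\cN^2 .
\end{equation}
\end{theorem}

\begin{proof}
By~\eqref{mult} and~\eqref{RK}, condition~\eqref{small} implies $\cN^2\lesssim(1+T)\delta$. Let $n=\lceil T/T_0\rceil$ and $t_j=jT/n$. We apply Proposition~\ref{prop:local} successively on the intervals $[t_j,t_{j+1}]$, shifted to start at $0$, with the data
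\[
\sD_j=\bigl(\sigma(t_j),\,\theta(t_j),\,h(t_j),\,\gamma(t_j+\cdot),\,F(t_j+\cdot)\bigr).
\]
By~\eqref{gammat} and~\eqref{Ysmall}, the last two entries are $\lesssim\cN$ in $Z$ and $Y$ for every $j$. In particular, $|\sD_0|\lesssim\cN$. The bound $\|\xi\|_X\leq2C_*|\sD_j|$ and the formula for $h$ give $|\sD_{j+1}|\lesssim|\sD_j|+\cN$. Hence $|\sD_j|\leq C^{j+1}\cN$ with some $C\geq1$ independent of $T$. All $n$ steps are possible if $\delta$ is so small that $C^n\cN\leq r/(2C_*)$.

The pieces of $\sigma$, $\theta$, and $h$ match at the points $t_j$. Together they form a solution of the reduced problem on $(0,T)$ with the regularity required in Lemma~\ref{lem:recover}, and that lemma provides $(\bu,\sigma,p)$. Summing the local bounds and using~\eqref{RK} and~\eqref{recover}, we obtain $\cE\lesssim(1+T)^2nC^{2n}\cN^2$. Since $n\leq1+T/T_0$, this proves~\eqref{energy}.
\end{proof}

\begin{remark}
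The last term of~\eqref{small} is the hypothesis that we have added to those of~\cite{CKNL}. It vanishes if $\rho_0$ is constant, or if $\rho_0\bu_0$ is a gradient and $\bff=0$. In general, \eqref{RK} gives $\|g(\bw)\|_{L^2(H^1)}\lesssim\delta_0\|\bu_0+\rho_0^{-1}\It\bff\|_{L^2(H^1)}$. The condition $\nabla\cdot\bff=0$, taken from~\cite{CKNL}, was used only for~\eqref{gammat}. Without it we still have $\|\gamma_t\|_{L^2(L^2)}\lesssim\|\bff\|_{L^2(L^2)}$, so the theorem holds with $\|\bff\|^2_{L^2(L^2)}$ added to $\cN^2$.
\end{remark}

\section{The vanishing viscosity limit}\label{sec:limit}

Theorem~\ref{thm:main} already includes $\mu=0$. In~\cite[Section 3]{CKNL}, the inviscid problem is treated for $y>d$, with $g$ and $h$ deleted from the system and with $\rho_0\in H^2$ not subject to any smallness condition. Since $H^2\hookrightarrow\cM$, part (ii) below covers that setting.

\begin{theorem}[The limit $\mu\searrow0$]\label{thm:limit}
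\textup{(i)} For fixed data, the solutions constructed in Theorem~\ref{thm:main} satisfy
\[
\cE(\bu^\mu-\bu^0,\sigma^\mu-\sigma^0,p^\mu-p^0)\leq C(T)\,\mu^2\cN^2,\qquad0\leq\mu\leq M .
\]
\textup{(ii)} Let $y>2$, and delete $g$ and $h$ from~\eqref{system}. Then Theorem~\ref{thm:main} and part \textup{(i)} hold without~\eqref{smallrho}, and with the terms containing $\bd_0$, $h_0$, or $g(\bw)$ omitted.
\end{theorem}

\begin{proof}
(i) The pair $(\sigma^\mu,\theta^\mu)$ solves the reduced problem with zero viscosity and with source $F-\mu\cA\theta^\mu$ in place of $F$. On each $[t_j,t_{j+1}]$ it lies in $\mathbb{B}_r$, so~\eqref{stability} compares it with $(\sigma^0,\theta^0)$. Let $\ell_j$ be the size of the difference of their data on that interval, and let $\varepsilon=\mu\|\theta^\mu\|_{L^2(0,T;V^1)}$. Then $\ell_0\lesssim\varepsilon$ and $\ell_{j+1}\lesssim\ell_j+\varepsilon$. Moreover, $\varepsilon\leq C(T)\mu\cN$ by~\eqref{energy}. The claim follows from~\eqref{stability} and the identities
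\[
\bu^\mu-\bu^0=R(\theta^\mu-\theta^0),\qquad
\It(p^\mu-p^0)=\mu\It\theta^\mu+\cA^{-1}(\theta^\mu-\theta^0).
\]

(ii) Now $K=0$ and $\gamma=h_0=0$, and only the case $s=0$ of the bound on $R$ in~\eqref{RK} is needed. The only remaining use of~\eqref{smallrho} is the last inequality in~\eqref{visc}. Since $m>0$, the first inequality there gives~\eqref{contraction} with $T^{m/2}$ in place of $\delta_0$. The rest of the proof is unchanged.
\end{proof}

\section*{Appendix}

We show here that our changes to the statement in~\cite{CKNL} are forced. Nothing in this appendix is used in the proofs above.

Let $\mu>0$, and let $E$ be the energy of~\cite{CKNL}, that is, $\cE$ with Sobolev norms and with the factor $\mu$ in its second term. The printed bound is $E\leq C_1e^{C_2T}\cN_0^2$, where
\[
\cN_0^2=\|\sigma_0\|^2_{H^{\frac{y+1}2}}+\|\bu_0\|^2_{\Hdiv}+\|\nabla h_0\|^2_{L^2}+\|F\|^2_{L^2(L^2)}+\|\It\bff\|^2_{L^2(L^2)} .
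\]
We have omitted one further term, which for small data is dominated by the first.

\begin{proposition}\label{prop:necessary}
Under~\eqref{coef} and~\eqref{smallrho}, every solution with $E<\infty$ satisfies
\[
\|\bw\|^2_{L^\infty(L^2)}+\|g(\bw)\|^2_{L^2(H^1)}\leq C(\mu,T)\,(1+E)E .
\]
\end{proposition}

\begin{proof}
Divide~\eqref{weak-mo} by $\rho_0$ and apply $\Pi$. The gradient terms vanish, with or without the $\It$ in the viscous term, and we get $\bw=\Pi\bu=\bu-R(\nabla\cdot\bu)$. By (ma),
\[
g(\bw)=\sigma_t+(1+2\sigma)\nabla\cdot\bu-K(\nabla\cdot\bu).
\]
Now use~\eqref{mult} and~\eqref{RK}.
\end{proof}

Suppose that the printed conclusion holds for some small data. Then Proposition~\ref{prop:necessary} gives $\cN\leq C\cN_0$, with $C$ depending on $\mu$, $T$, and the printed constants. Thus~\eqref{small} holds automatically, with a comparable $\delta$, and~\eqref{energy} returns a bound of the printed form. In this sense Theorem~\ref{thm:main} contains every true instance of the printed theorem.

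\medskip\noindent\textbf{Existence can fail without the added hypothesis.}
Let $\psi=(\varrho^2-|x-x_0|^2)_+$ be supported in a closed ball inside $\Omega$. Take $c_0=1$, $\sigma_0=0$, $\bd_0=0$, $\bff=0$, and
\[
\rho_0=e^{\varepsilon_1x_1},\qquad\bu_0=\varepsilon_2(\partial_2\psi,-\partial_1\psi,0),
\]
dropping the last component if $d=2$. For small $\varepsilon_1,\varepsilon_2>0$, all hypotheses of~\cite{CKNL} hold. Here $\nabla\cdot\bu_0=0$, so $\bw=\bu_0$. The function $g(\bw)=-\varepsilon_1\varepsilon_2\partial_2\psi$ jumps across a sphere and is not in $H^1$. By Proposition~\ref{prop:necessary}, there is no solution with $E<\infty$. The gap in~\cite{CKNL} lies in the energy estimate, where Sobolev norms of the whole velocity are absorbed by $\mu\|\nabla(\nabla\cdot\bu)\|^2_{L^2(L^2)}$, a quantity that does not control $\bw$.

\medskip\noindent\textbf{The norm of $\It\bff$ must be changed.}
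If $\rho_0=1$ and the initial data vanish, then $\bw=\It\bff$ and $F=0$. The printed bound would give $\|\It\bff\|_{L^\infty(L^2)}\leq C\|\It\bff\|_{L^2(L^2)}$, which fails for sources concentrated near $t=T$. This is why $\cN$ contains $\|\bw\|_{L^\infty(L^2)}$. The same applies to the inviscid bound in~\cite{CKNL}.

\medskip\noindent\textbf{The initial data must satisfy the boundary conditions.}
The density of a solution is weakly continuous with values in $V^{\frac{y+1}2}$, so $\sigma_0$ belongs to this space. For $y\leq3$, the right-hand side of~\eqref{weak-pd} tends to zero in $V^{-2}$ as $t\to0$. Testing with $\cA^{-1}\chi\in V^2$ for $\chi\in L^2$ shows that $\It p\to0$ in $L^2$. By~\eqref{weak-mo} and the bound in $L^\infty(\Hdiv)$, it follows that $\bu(t)\rightharpoonup\bu_0$ in $\Hdiv$, as $t\to0$ outside a null set. Hence $\bu_0\cdot\nu=0$.

\end{document}
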